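\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[textwidth=6.5in,textheight=9in,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{example}[equation]{Example}

\def\barGamma{{\bar\Gamma}}
\def\bariota{{\bar\iota}}
\def\Ch{\mathit{Ch}}
\def\vPB{v\mathcal{PB}}
\def\vAC{v\mathcal{AC}}
\def\vROU{v\mathcal{ROU}}

\begin{document}

\title{OU Tangles, One Hexagon at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virtual pure braid is determined by its reduced Over-then-Under (OU)
form, and some OU tangles are not braids. We give a short proof of this
theorem of Chterental, in the formulation of Bar-Natan, Dancso, and van der
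Veen. We write an OU tangle as a list of words, compute what one crossing
does to these words, and deduce that a local maximum of the crossing number
can always be bypassed using a single braid relation. The classification of
classical braids is not needed, and it follows from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tangle diagram is {\em Over then Under} (OU) if no strand meets an
over-crossing after it has met an under-crossing. Bar-Natan, Dancso, and
van der Veen~\cite{BDV} bring braids to this form by {\em gliding}, and show
that the outcome, once reduced, is a {\bf complete invariant of virtual pure
braids}. In the language of curve diagrams this was first proven by
Chterental~\cite{Ch1}.

Both proofs simplify a diagram one braid generator at a time, and in both
the difficulty is to reconcile two different simplifications. Chterental
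appeals to Artin's classification of classical braids. In~\cite{BDV} the two
simplifications are continued until they meet, which may take arbitrarily
many steps and requires a many-parameter family of pictures.

We observe that they do not have to meet. It suffices to connect them by a
path that stays below the diagram they came from, and {\bf one defining
relation always provides such a path}. When diagrams are written as words,
checking this takes a few inequalities between lengths.

Section~\ref{sec:words} introduces the words. The proof is in
Section~\ref{sec:virtual}, and consists of two lemmas. In
Section~\ref{sec:classical} the same lemmas show that classical OU tangles
are precisely braids. The statement of the theorem presupposes that gliding
is well defined; we reprove this in Section~\ref{sec:gliding}, so that no
result of~\cite{BDV} or~\cite{Ch1} is assumed. Section~\ref{sec:comments}
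has an example and an account of earlier work.

\section{OU Tangles and Their Words} \label{sec:words}

We use the definitions of~\cite{BDV}. A (virtual) {\em diagram} is a Gauss
diagram: labelled strands, each an interval oriented from its tail to its
head, with signed crossings and no planarity requirement. The product
$D_1D_2$ joins each head of $D_1$ to the like-labelled tail of $D_2$. A {\em
cascade path} runs forward along strands and may drop from over to under at
crossings, and a diagram is {\em acyclic} if it has no closed cascade path.
Braid diagrams, OU diagrams, and their products are acyclic. An OU diagram
is {\em reduced} if no Reidemeister 1 or 2 move (R1, R2) removes crossings
from it.

Fix $n\geq1$. Let $\vROU_n$ be the set of reduced OU diagrams on $n$
strands, and let $\vAC_n$ be the set of acyclic diagrams on $n$ strands,
modulo Reidemeister moves between acyclic diagrams. The virtual pure braid
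group $\vPB_n$ is generated by the positive crossings $\sigma_{ij}$ of $i$
over $j$, subject to
\[ \sigma_{ij}\sigma_{ik}\sigma_{jk}=\sigma_{jk}\sigma_{ik}\sigma_{ij},
  \qquad \sigma_{ij}\sigma_{kl}=\sigma_{kl}\sigma_{ij}
  \qquad(i,j,k,l\text{ distinct}). \]
Viewing braids as tangles defines a map $\bariota\colon\vPB_n\to\vAC_n$.

\begin{definition}
In an OU diagram, a transition point divides strand $i$ into an over part
$O_i$ and an under part $U_i$. The under-crossings cut the $U_i$ into {\em
edges}, which will be our letters; the last edge of $U_i$ is called $e_i$.
Walk around $O_i$: forward along its left side, around the transition point,
and back along its right side. The edges you meet spell the {\em word}
$W_i$. Its length, an odd number, is $\ell_i$.
\end{definition}

The centre of $W_i$ is the first edge of $U_i$, so different words have
different centres. Two positions that are mirror images about the centre are
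the two sides of a crossing, so the number of crossings is
$\xi=\sum_i(\ell_i-1)/2$. Each $e_i$ occurs once in the list of words. Any
other letter occurs twice, and we call its two occurrences {\em partners}.
The words, up to renaming the letters other than the $e_i$, determine the
diagram: to follow $U_i$, start at the centre of $W_i$ and pass alternately
to the partner and to the mirror position. A crossing is positive when its
under strand exits on the left.

We write $\bar X$ for the word $X$ read backwards. Reversing all the words
changes all the crossing signs. We call this symmetry {\em reflection}; on
braids it is the automorphism $\sigma_{ij}\mapsto\sigma_{ij}^{-1}$.

A diagram is reduced exactly when none of its words contains a repetition
$aa$. Indeed, up to reflection and with $|P|=|R|$, the two reductions are
\[ \text{R1:}\quad P\,aax\,R\mapsto PxR, \qquad\qquad
  \text{R2:}\quad P\,aa\,Q\,xy\,R\mapsto PQR, \]
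where in R2 the letters $x$ and $y$ become one letter.

\begin{definition} \label{def:stitch}
Suppose $W_j$ contains no edge of $U_i$. To {\em stitch} $i$ to $j$, join the
head of $i$ to the tail of $j$, making a strand $O_iU_iO_jU_j$. Then drag
the arcs that pass under $O_j$ backwards along all of $U_i$, beneath whatever
crosses $U_i$. This is the bulk glide move of~\cite{BDV}. The result is an
OU diagram in which $U_i$ has become a band of $\ell_j$ parallel arcs.

To find its words, put $F_{e_i}=W_j$, and for each other edge $a$ of $U_i$
let $F_a$ be a word made of $\ell_j$ distinct new letters. For every edge $a$
of $U_i$, substitute $F_a$ for the occurrence at which $a$ begins and
$\bar F_a$ for the one, if any, at which it ends. Then discard the old word
of strand $j$.
\end{definition}

\begin{lemma}[Gliding] \label{lem:gliding}
Cut an acyclic diagram $D$ into single crossings and crossingless arcs, and
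stitch these back together. The resulting OU diagram does not depend on the
order of the stitchings, and has a unique reduced form $\barGamma(D)$. This
defines a map $\barGamma\colon\vAC_n\to\vROU_n$ that fixes reduced OU
diagrams and satisfies
$\barGamma(D_1D_2)=\barGamma\big(\barGamma(D_1)\barGamma(D_2)\big)$.
\end{lemma}

The proof is in Section~\ref{sec:gliding}. Thus $\vPB_n$ acts on the left on
$\vROU_n$, and we write simply $\beta T$ for $\barGamma(\beta T)$. The
diagram $\sigma_{ij}$ has $W_i=e_je_if$ and $W_j=f$. Stitching it to $T$, we
see that $\sigma_{ij}T$ is obtained from $T$ by the replacement
\begin{equation} \label{eq:action}
  W_i\mapsto W_jW_i\bar F,\qquad W_j\mapsto F
  \qquad(F\text{ a word of $\ell_j$ distinct new letters}),
\end{equation}
followed by reduction. The rule for $\sigma_{ij}^{-1}$ is the reflection of
this one.

\section{The Virtual Case} \label{sec:virtual}

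Let $I$ be the diagram with no crossings. The {\em Chterental map} is
$\Ch=\barGamma\circ\bariota\colon\vPB_n\to\vROU_n$, so that
$\Ch(\beta)=\beta I$.

\begin{theorem}[{\cite{Ch1}, \cite[Theorem~4.1]{BDV}}] \label{thm:main}
The maps $\Ch$ and $\bariota$ are injective, and neither is surjective.
Moreover, the action of $\vPB_n$ on $\vROU_n$ is free.
\end{theorem}

\begin{discussion}
Think of $\xi$ as a height. Say that a generator $g=\sigma_{ij}^{\pm1}$ {\em
descends} at $T$ if $\xi(gT)<\xi(T)$. A braid word, applied letter by letter,
traces a path in $\vROU_n$. The Crossing Lemma (\ref{lem:crossing}) computes
one step of such a path, and the Peak Lemma (\ref{lem:peak}) removes its
local maxima. A path that starts at $I$ and has no local maxima climbs all
the way, so it cannot come back to $I$.
\end{discussion}

\begin{definition}
For $i\neq j$, the {\em overlap} $c_{ji}$ is the length of the longest word
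$C$ such that $W_j$ ends with $C$ and $W_i$ begins with $\bar C$.
\end{definition}

An occurrence of a letter has at most one partner, so for distinct $i,j,k$,
\begin{equation} \label{eq:disjoint}
  c_{ji}+c_{ik}\leq\ell_i.
\end{equation}

\begin{lemma}[Crossing] \label{lem:crossing}
Let $T\in\vROU_n$, let primes refer to $T'=\sigma_{ij}T$, and let
$k\neq i,j$. Then $W'_k=W_k$, $\ell'_j=\ell_j$, and
\begin{enumerate}
\item $\xi(T')-\xi(T)=\ell_j-\min(2c_{ji},\ell_i)\neq0$,
\item $c'_{jk}\geq\min(c_{ji},c_{ik})$,
\item $\min(2c'_{ki},\ell'_i)\geq2c_{kj}$.
\end{enumerate}
By reflection the same holds for $\sigma_{ij}^{-1}$, with the two indices of
every overlap interchanged.
\end{lemma}

\begin{proof}
Put $c=c_{ji}$ and write $W_j=AC$ and $W_i=\bar CME$, where $|C|=c$ and
$|E|=\min(c,\ell_i-c)$. We claim that
\begin{equation} \label{eq:reduced}
  W'_i=AMG,\qquad W'_j=\bar GE,
\end{equation}
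where $G$ consists of $\ell_j-|E|$ distinct letters that occur nowhere else.

If $2c<\ell_i$, write $\bar F=XG$ with $|X|=c$. The long word
in~\eqref{eq:action} is $A\,C\bar C\,M\,EX\,G$. Cancelling $C\bar C$ by R2
moves deletes $EX$ and identifies $X$ with $\bar E$, which
gives~\eqref{eq:reduced}.

If $2c>\ell_i$, then $M$ is empty and $\bar C=PsQ$, where $s$ is the centre
of $W_i$. Write $\bar F=XY$ with $|X|=|P|=|QE|$. The long word is
$A\bar Qs\,\bar PP\,s\,QEX\,Y$. Cancelling $\bar PP$ deletes $QEX$ and
identifies $\bar X$ with $QE$, and then an R1 move deletes $ss$. This
gives~\eqref{eq:reduced} with $G=\bar QY$.

In both cases the other words are untouched, and the result is reduced
because $c$ was maximal. This proves the claim.

Now $(\ell'_i-\ell_i)/2=\ell_j-c-|E|$, which is the formula in (1). As
$\ell_j$ is odd, this could vanish only if $\ell_j=\ell_i<2c$, and then $W_i$
and $W_j$ would have the same centre. For (2), note that $W'_j$ and $W_i$
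both end with $E$, and that $|E|\geq\min(c,c_{ik})$ by~\eqref{eq:disjoint}.
For (3), note that $W'_i$ and $W_j$ both begin with $A$, and that
$|G|\geq|A|\geq c_{kj}$, again by~\eqref{eq:disjoint}.
\end{proof}

In particular,
\begin{equation} \label{eq:descent}
\begin{aligned}
  \sigma_{ij}\text{ descends}&\iff\ell_j<\min(2c_{ji},\ell_i),\\
  \sigma_{ij}^{-1}\text{ descends}&\iff\ell_j<\min(2c_{ij},\ell_i).
\end{aligned}
\end{equation}
Equality never occurs here, so ``$<$'' may be replaced by ``$\leq$''.

\begin{lemma}[Peak] \label{lem:peak}
Suppose two different generators $g$ and $h$ descend at $T$. Then $hg^{-1}$
is represented by a braid word of length at most $4$ whose path from $gT$ to
$hT$ lies strictly below $T$.
\end{lemma}

\begin{proof}
If $g$ and $h$ have no strand in common, then $g$ leaves alone the words that
matter to $h$. So $h$ descends at $gT$, and the path $gT,\,hgT,\,hT$ will do.

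Suppose they share a strand. By~\eqref{eq:descent}, if $\sigma_{ij}$ descends
then the centre of $W_j$ has its partner in the left half of $W_i$, and the
first letter of $W_i$ has its partner in $W_j$. For $\sigma_{ij}^{-1}$, read
``right'' and ``last''. Hence $g$ and $h$ have different under strands, and
if they have the same over strand then their signs are opposite. The
remaining possibility is a pair $\sigma_{ji}^{\pm1},\sigma_{kj}^{\pm1}$. Here
$\ell_i<\ell_j<\ell_k$, so $i\neq k$, and the signs agree, or else an end
letter of $W_j$ would have partners in both $W_i$ and $W_k$. Thus, after
reflecting and relabelling, $\{g,h\}$ is $\{p,r\}$ or $\{q,r^{-1}\}$, where
\[ p=\sigma_{21},\qquad q=\sigma_{31},\qquad r=\sigma_{32}. \]
Put $S=T$ in the first case and $S=r^{-1}T$ in the second. The relation
$rqp=pqr$ gives a hexagon
\[ \xymatrix@R=3mm@C=14mm{
  & pS \ar[r]^q & qpS \ar[rd]^r & \\
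  S \ar[ru]^p \ar[rd]_r & & & pqrS \\
  & rS \ar[r]_q & qrS \ar[ru]_p &
} \]
in which $T$ is the higher of $S$ and $rS$, and its neighbours are $gT$ and
$hT$. We show that the other four vertices are below $T$, so the long way
around is the required path. First we check that {\em $p$ descends at $S$,
and $qrS$ is below $T$.}

\smallskip\noindent{\it Case 1. $p$ and $r$ descend at $T=S$.}
By (3) of the Crossing Lemma, the value of $\min(2c_{13},\ell_3)$ at $rS$ is
at least $2c_{12}(S)$, which exceeds $\ell_1$. So $q$ descends at $rS$, and
$qrS$ is below $T$.

\smallskip\noindent{\it Case 2. $q$ and $r^{-1}$ descend at $T=rS$.}
Here $qrS=qT$ is below $T$ by assumption. Reflecting and interchanging the
labels $1$ and $2$ preserves this case, so we may choose the labelling so
that $\ell_1\leq\ell_2$. By (2) of the Crossing Lemma, applied to $r^{-1}$,
\[ 2c_{12}(S)\geq\min\big(2c_{32}(T),2c_{13}(T)\big)
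  >\min(\ell_2,\ell_1)=\ell_1. \]
So $p$ descends at $S$.

\smallskip
In both cases, then, $pS$ and $qrS$ are below $T$. Next, $p$ changes only
$\ell_2$, while $q$ and $r$ change only $\ell_3$. Hence the two edges marked
$p$ change $\ell_2$ by the same amount, and $pqrS$ is below $qrS$. Finally,
by (1) and (2) of the Crossing Lemma, with all lengths and overlaps taken at
$S$,
\begin{align*}
  \xi(qpS)-\xi(pS)
  &\leq\ell_1-\min(2c_{12},2c_{23},\ell_3)\\
  &\leq\max\big(0,\ \ell_2-\min(2c_{23},\ell_3)\big)
    &&\text{as $\ell_1<2c_{12}$ and $\ell_1<\ell_2$}\\
  &=\max\big(0,\ \xi(rS)-\xi(S)\big)=\xi(T)-\xi(S).
\end{align*}
Since $\xi(pS)<\xi(S)$, it follows that $qpS$ is below $T$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a diagram a {\em sink} if no generator descends at it. Let $T_0$ be a
sink and let $\beta\neq1$. Among all braid words $g_m\cdots g_1$ representing
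$\beta$, choose one whose path $T_k=g_kT_{k-1}$ minimizes
$\sum_{k=0}^m4^{\xi(T_k)}$. No $T_k$ with $0<k<m$ is higher than both its
neighbours. Otherwise either $g_{k+1}g_k$ cancels, or the Peak Lemma replaces
$T_k$ by at most three lower vertices, and either way the sum decreases. No
step is level, and the first step goes up, so every step goes up. In
particular $g_m^{-1}$ descends at $\beta T_0$. We have shown:
\begin{equation} \label{eq:sink}
  \text{If $T_0$ is a sink and $\beta\neq1$, then $\beta T_0$ is not a sink.}
\end{equation}

So sinks have trivial stabilizers. Every orbit contains a sink, namely any of
its lowest elements. Hence the action is free, $\Ch$ is injective, and so is
$\bariota$.

Now let $K$ be the diagram with just two crossings, both positive
self-crossings of strand~$1$, which goes over the first, over the second,
under the first, and under the second. Its words are $W_1=b\,e_1\,a\,b\,a$
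and $W_k=e_k$ for $k>1$. It is reduced and its overlaps vanish, so it is a
sink. As $I$ is a different sink, \eqref{eq:sink} shows that $K$ is not in
the image of $\Ch$. Since $\barGamma(K)=K$, its class is not in the image of
$\bariota$.
\end{proof}

\section{The Classical Case} \label{sec:classical}

A {\em classical} diagram is drawn in a rectangle, with its tails on the
bottom and its heads on the top. Label the heads $1,\ldots,n$ from left to
right. Together with the boundary the diagram is a connected plane graph, so
it is determined by its Gauss diagram and the order $\pi_1,\ldots,\pi_n$ of
its tails. Gliding takes place in the plane, and each repetition $aa$ bounds
an empty monogon or bigon. So the words also compute the classical reduced OU
form. An Artin generator or its inverse, attached at the bottom, interchanges
two neighbouring tails. If these are $j$ on the left and $i$ on the right, it
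acts as $\sigma_{ij}$ or as $\sigma_{ji}^{-1}$, respectively.

\begin{theorem}[{\cite[Theorem~3.8]{BDV}}]
The map $\beta\mapsto\beta I$ is an isomorphism from the braid group
$\mathcal B_n$ to the monoid of reduced classical OU diagrams on $n$ strands.
\end{theorem}

\begin{proof}
It is multiplicative by the Gliding Lemma. If $g$ and $h$ in the Peak Lemma
both interchange neighbouring tails, then the square or hexagon used there is
a defining relation of $\mathcal B_n$. Indeed, in both hexagon cases the
tails $1,2,3$ of that proof are consecutive in $S$. So the proof
of~\eqref{eq:sink} works within $\mathcal B_n$, and gives injectivity.

For surjectivity it is enough to show that a reduced classical OU diagram at
which no Artin generator or inverse descends has no crossings. Cut the
rectangle along the $O_i$. The edges become disjoint chords of a disk, so
deleting repetitions $aa$ one by one turns $W_{\pi_1}\cdots W_{\pi_n}$ into
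$e_1\cdots e_n$. The end result of such deletions does not depend on their
order. But by~\eqref{eq:descent}, the overlap of two successive words is less
than half the length of each. So all $n$ centres survive the deletions. They
must be the $e_i$, and hence no $U_i$ has a crossing.
\end{proof}

\section{Why Gliding Is Well Defined} \label{sec:gliding}

\begin{proof}[Proof of the Gliding Lemma (\ref{lem:gliding})]
{\it The stitchings are possible.} At every stage, if $W_k$ contains an edge
of $U_l$, then the part of $D$ assembled so far has a cascade path from the
tail of $k$ to the head of $l$. This is true at the start, and is preserved
by the substitution in Definition~\ref{def:stitch}. So when $i$ is to be
stitched to $j$, an edge of $U_i$ in $W_j$ would give a closed cascade path
in $D$.

\smallskip\noindent{\it Their order is irrelevant.} Consider two successive
stitchings, $i$ to $j$ and $k$ to $l$. If $W_j$ contained an edge of $U_k$
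and $W_l$ contained an edge of $U_i$, we would again have a closed cascade
path. So say $W_l$ contains no edge of $U_i$. Stitching $i$ to $j$ first
leaves $W_l$ alone and makes a band along $U_i$, in which the arcs belonging
to $k$ are then each widened to $\ell_l$ arcs. In the other order those arcs
are widened before being dragged along $U_i$, with the same result. Note also
that if $D$ is already OU then nothing is ever moved.

\smallskip\noindent{\it Reduced forms are unique.} Reductions terminate, so by
Newman's lemma~\cite{Ne} it is enough that any two reductions of a diagram
can be continued to a common result. If they have no crossing in common, they
commute. Two R2 moves with a crossing in common have the same result. If an
R1 and an R2 have a crossing in common, a second R1 completes the first to
the R2.

\smallskip\noindent{\it Stitching respects reductions.} Let $T'$ arise from
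$T$ by cancelling a repetition $aa$. We check that after $i$ is stitched to
$j$ in both, $T$ still reduces to $T'$.
\begin{itemize}
\item If $aa$ is in $W_j$, two adjacent arcs of the band are joined by a
U-turn at its forward end. Pull the U-turn back along the band by R2 moves,
and then make the original cancellation. If that was an R2, it joins the two
arcs in the mirror positions. Push this second U-turn forward out of the band
by R2 moves.
\item If $a$ is an edge of $U_i$, an R2 becomes $\ell_j$ R2 moves. For an R1,
the middle $aax$ of $W_i$ (up to reflection) becomes $\bar F_aF_aF_x$. Write
$F_a=PsQ$ and $F_x=P's'Q'$, with centres $s$ and $s'$. Cancelling $\bar PP$
identifies $\bar Q$ with $P'$ and leaves $P'sss'Q'$, and an R1 leaves $F_x$.
\item Any other cancellation is unaffected by the stitching.
\end{itemize}
We may therefore reduce at any stage. Assembling $D_1$ and $D_2$ separately
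before joining them gives the formula for $\barGamma(D_1D_2)$.

\smallskip\noindent{\it Reidemeister moves.} Assemble first the small tangle
in which the move takes place; it suffices that its two versions have the
same reduced form. For R2 both versions are OU, and one reduces to the other.
The same goes for R1, since a kink in an acyclic diagram is over then under.
For R3 one version is OU, and in the other the middle strand goes under and
then over. Stitching that interval drags the bottom strand beneath the top
one, creating two crossings. One of them forms a bigon with the original
crossing of these two strands, and removing the bigon yields the first
version.
\end{proof}

\section{Comments and Earlier Work} \label{sec:comments}

\begin{example}
The ``slashed cinnamon roll'' of~\cite{BDV} is
$T=\Ch(\sigma_{23}\sigma_{13}\sigma_{31}\sigma_{13}\sigma_{31}\sigma_{13})$.
By~\eqref{eq:reduced} its words are $e_3e_1G$, $\bar Ge_2\bar F$, and $F$,
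with $|F|=|G|=9$. It has $18$ crossings, and both $\sigma_{21}$ and
$\sigma_{23}^{-1}$ descend at it. In~\cite{BDV} these two descents are
completed to a diamond with $14$ sides, and longer rolls need larger
diamonds. The heights along our path from $\sigma_{21}T$ to
$\sigma_{23}^{-1}T$ are
\[ 11\xrightarrow{\ \sigma_{13}^{-1}\ }9\xrightarrow{\ \sigma_{23}^{-1}\ }14
  \xrightarrow{\ \sigma_{21}^{-1}\ }7\xrightarrow{\ \sigma_{13}\ }9. \]
The bump at $14$ would not be allowed in a diamond. For us it is harmless,
as $14<18$.
\end{example}

\begin{discussion}
The theorems above are not new, and neither is the plan of lowering a
complexity one generator at a time, which is that of~\cite{Ch1}
and~\cite{BDV}. Criterion~\eqref{eq:descent} and the absence of level steps
are the word versions of the Division Lemma of~\cite{BDV}, and the list of
possible pairs of descents is also found there. What we add is the closed
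formula~\eqref{eq:reduced} and the overlap inequalities that keep a single
hexagon below its peak. These take the place of the analysis of diamonds
in~\cite{BDV}, and of the use of Artin's theorem in~\cite{Ch1}.
\end{discussion}

\begin{discussion}
Peak reduction is Whitehead's method~\cite{Wh}, and McCool~\cite{Mc} used it
to show that a given list of relations suffices for the automorphism group of
a free group. Rule~\eqref{eq:action} is a relative of Artin's action
$(x,y)\mapsto(xyx^{-1},x)$, with new letters in the last two copies of $x$.
The surjectivity argument of Section~\ref{sec:classical} is adapted from
Artin's cancellation argument~\cite{Ar}. Piecewise linear formulas such as
(1) of the Crossing Lemma are familiar from Dynnikov coordinates~\cite{Dy}.

The word problem for virtual braids was first solved by Godelle and
Paris~\cite{GP}, and then more simply by Bellingeri, Cisneros de la Cruz, and
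Paris~\cite{BCP}. These solutions rest on the theory of Artin groups and do
not concern OU forms. A polynomial time solution that relies on
Theorem~\ref{thm:main}, in its curve diagram form, is in~\cite{Ch2}.
\end{discussion}

\end{document}
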